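\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amssymb, mathtools, enumerate}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\ev}{\mathrm{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sqed}{\hfill$\square$}

\begin{document}

\title[Uniform bands with two or more clusters]{Uniform confidence bands for quantile processes with two or more heterogeneous clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove a sharp inequality for independent mean-zero Gaussian processes with unrelated covariance kernels: the probability that the largest supremum norm exceeds $c\geq 1$ times the diameter of the sample is maximized by iid scalar normal variables. The inequality yields closed-form uniform confidence bands for quantile and regression quantile processes at every confidence level from only two large, arbitrarily heterogeneous clusters. If treatment varies across clusters, two treated and two control clusters are enough. These numbers cannot be reduced. The bands need no choice of matching and no correction of the nominal level, and their worst-case asymptotic coverage is exactly nominal at the levels that sign-change tests cannot reach. A second inequality shows that, at conventional levels, bands from any number of independent groups can be added without a multiplicity adjustment.
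\end{abstract}

\maketitle

\section{Introduction}

Many policies are evaluated with data from a handful of states, plants, or school districts. Each of these clusters may be large enough to deliver an approximately Gaussian estimate. The covariance of that estimate, however, reflects an unknown pattern of dependence inside the cluster and can differ from one cluster to the next in any way.

For a scalar parameter, this problem has a well-known solution. \citet{bs} show that Student's $t$ test remains valid at two-sided levels up to 8.3\% when every observation has its own variance. \citet{im10,im16} use this result and its two-sample counterpart for inference with as few as two clusters per group. Questions about distributional effects, on the other hand, concern an entire function, such as the coefficient process of \citet{kb} or the quantile treatment effect. Pointwise intervals do not say at which quantiles an effect is present or whether it is constant, and a Bonferroni correction breaks down on a continuum of quantiles.

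\citet{hagemann} addresses the functional problem by extending the sign-change test of \citet{crs} to Kolmogorov--Smirnov statistics. His cluster-randomized Kolmogorov--Smirnov (CRK) test allows for arbitrary heterogeneity. But $q$ clusters generate only $2^q$ sign changes, so the test cannot reject at one-sided levels below $2^{-q}$. When treated clusters have to be compared with control clusters, it averages $p$-values over matchings and doubles the result, following \citet{ruschendorf}. A one-sided 5\% test therefore needs five clusters if the parameter is identified within clusters and twelve if it is identified across clusters. A two-sided test needs six and fourteen. This leaves open whether uniform inference inherently requires more clusters than pointwise inference.

In this paper I show that it does not. The main result is that independent mean-zero Gaussian processes $X_1,\dots,X_q$ with arbitrary covariance kernels satisfy
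\begin{equation}\label{eq:intro}
P\Bigl(\max_j\|X_j\|>c\max_{i,j}\|X_i-X_j\|\Bigr)\leq P\Bigl(\max_j|Z_j|>c\max_{i,j}|Z_i-Z_j|\Bigr)
\end{equation}
for all $q\geq2$ and $c\geq1$, where $\|\cdot\|$ is the supremum norm and the $Z_j$ are iid standard normal. Neither heterogeneity nor the size of the index set has any effect on the worst case. If the $X_j$ are estimation errors, then their differences are observed and \eqref{eq:intro} is a uniform confidence band whose critical value is given by a one-dimensional integral.

Under the assumptions used for the CRK test, this band is valid at every level with two clusters in place of six, and with four in place of fourteen if the parameter is identified across clusters. It does not depend on how clusters are labeled, and it involves no doubling. I also show that the bands of independent groups of different sizes can be added to obtain a band for any contrast at the same conventional level. Finally, I characterize the linear cluster-level designs in which informative uniform inference is possible. They are precisely those in which the parameter remains identified after any one cluster is deleted.

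The right-hand side of \eqref{eq:intro} is the level of the range-midrange test for iid normal data, which was proposed by E.\ S.\ Pearson and studied by \citet{walsh}. The inequality does for that statistic what \citet{bs} do for the $t$ statistic, but it holds in every norm. I am not aware of an earlier sharp bound for the supremum norm that permits a different kernel in each cluster at levels beyond the reach of sign changes. The proof lets the cluster with the largest norm select an index and evaluates the other clusters there. Using part of the data to select a direction is familiar from sample splitting \citep[see, e.g.,][]{kr}. What makes the bound sharp here is that the selecting cluster is determined by the norms and that the resulting truncation of the other clusters is kept in the calculation.

Several other methods work with a fixed number of clusters. \citet{bch} and \citet{css} need homogeneity conditions. \citet{hansen} bounds the coverage of jackknife intervals for a scalar regression coefficient by the Cauchy distribution. \citet{af} construct uniform bands with few treated clusters by learning the error distribution from many controls; \citet{afw} survey this literature. In the scalar case, widening the hull of independent estimates by a multiple of their range appears in \citet{lanke} and \citet{hulc}. The multivariate hulls of \citet{hulc} and \citet{jk} need more independent estimates as the dimension grows. Using a separate constant for each group in a contrast goes back to \citet{banerjee}, who treats scalar data that are iid within groups.

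Section~\ref{s:gauss} states the inequalities, Section~\ref{s:quant} applies them to quantile processes, and Section~\ref{s:num} reports critical values. All proofs are in the appendix. I write $\Phi$ and $\phi$ for the standard normal distribution function and density, $a_+$ for $\max\{a,0\}$, and $\leadsto$ for weak convergence. The space of bounded functions on $\U$ with norm $\|x\|=\sup_{u\in\U}|x(u)|$ is $\ell^\infty(\U)$. Probabilities involving estimators are outer probabilities where necessary.

\section{Range inequalities for Gaussian processes}\label{s:gauss}

Throughout this section, processes have bounded sample paths and a countable index set $\U$. This includes continuous processes on a compact set of quantiles, which can be restricted to a dense subset. It also includes random elements of any separable Banach space, which can be indexed by a countable norming set of linear functionals.

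For $x=(x_1,\dots,x_q)\in\ell^\infty(\U)^q$ with $q\geq2$, define the radius and diameter
\[
R(x)=\max_{1\leq j\leq q}\|x_j\|,\qquad D(x)=\max_{1\leq i,j\leq q}\|x_i-x_j\|.
\]
If the $x_j$ are the errors of $q$ estimates of the same function, then $R(x)$ is unknown but $D(x)$ can be computed from the estimates. The aim is to bound the former by a multiple of the latter. For iid scalar normal variables and $c\geq1$, the probability that $R>cD$ is
\begin{equation}\label{eq:pi}
\pi_q(c)=2q\int_0^\infty\bigl(\Phi(a)-\Phi(a-a/c)\bigr)^{q-1}\phi(a)\,da,
\end{equation}
as can be seen by conditioning on the observation with the largest absolute value. The function $\pi_q$ is continuous and decreases strictly from $\pi_q(1)=2^{1-q}$ to zero. The next theorem says that no collection of Gaussian processes does worse.

\begin{theorem}\label{th:main}
Let $X_1,\dots,X_q$ be independent mean-zero Gaussian processes with arbitrary covariance kernels and let $X=(X_1,\dots,X_q)$. For every $c\geq1$,
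\[
P\bigl(R(X)>cD(X)\bigr)\leq\pi_q(c).
\]
Equality holds if $X_j(u)=Z_j$ for all $u$ with $Z_j$ iid standard normal. If the variances of the $X_j(u)$ are bounded away from zero, the bound also applies to the event $R(X)\geq cD(X)$.
\end{theorem}

\begin{remarks}
(i)~The proof has two steps. If $R>cD$, then at the index where the largest process peaks, all other processes must be close to that peak. Given that they are smaller in norm, their values at this index are more concentrated near zero than a truncated normal variable. This bounds the probability by an integral that depends on the covariance kernels only through the distribution functions of the $q$ norms. The second step shows that this integral is largest when these distribution functions coincide.

(ii)~The range of $c$ cannot be extended. If $c<1$, $X_1$ is nondegenerate, and all other processes are zero, then $R>cD$ almost surely. Gaussianity also cannot be weakened to symmetry, because iid random signs have $R=1$ and $D=0$ with probability $2^{1-q}$.

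(iii)~By conditioning, the first bound extends to processes that are independent mean-zero Gaussian given some latent variable. This allows for random covariance kernels, common volatility shocks, and heavy tails.\sqed
\end{remarks}

The critical value for level $\alpha\in(0,1)$ is
\begin{equation}\label{eq:crit}
c_q(\alpha)=\min\{c\geq1:\pi_q(c)\leq\alpha\}.
\end{equation}
It solves $\pi_q(c)=\alpha$ if $\alpha\leq2^{1-q}$ and equals one otherwise.

A comparison of several groups of clusters calls for a bound on a sum of radii. The union bound would divide $\alpha$ by the number of groups. This is costly with few clusters because $c_2(\alpha)$ is of order $1/\alpha$. It turns out that no division is needed.

\begin{theorem}\label{th:groups}
For $1\leq k\leq m$, let $X^k=(X^k_1,\dots,X^k_{q_k})$ with $q_k\geq2$, where all $X^k_j$ are independent mean-zero Gaussian processes with arbitrary covariance kernels. If $10^{-4}\leq\alpha\leq1/5$, then
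\[
P\Biggl(\sum_{k=1}^mR(X^k)>\sum_{k=1}^mc_{q_k}(\alpha)D(X^k)\Biggr)\leq\alpha.
\]
The bound is attained if $\alpha\leq2^{1-q_k}$ for some $k$. If all variances are bounded away from zero, the bound also applies when $>$ is replaced by $\geq$.
\end{theorem}

\begin{remarks}
(i)~Neither the number of groups nor their sizes are restricted. Weights can be absorbed into the processes.

(ii)~The proof shows that every right tail of $R-c_q(\alpha)D$ is at most $\alpha/(1-\alpha)$ times the corresponding left tail, and that this property survives independent summation. The particular range of $\alpha$ comes from one numerical inequality, Lemma~\ref{l:numeric}. I do not know whether the lower limit is necessary.\sqed
\end{remarks}

Theorem~\ref{th:main} is stable under departures from Gaussianity, with error terms that do not involve the dimension. Up to a change in the constant, it even holds under conditions on the one-dimensional marginals alone.

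\begin{theorem}\label{th:approx}
Let $X_1,\dots,X_q$ be independent but not necessarily Gaussian processes and let $c\geq1$.
\begin{enumerate}[\upshape(i)]
\item Suppose $\U$ is finite and there are mean-zero Gaussian vectors $\tilde X_j$ with positive variances such that $|P(X_j\in A)-P(\tilde X_j\in A)|\leq\eta$ for all $j$ and all products of intervals $A$. Then $P(R(X)>cD(X))\leq\pi_q(c)+q^2\eta$.
\item Suppose that, for each $j$ and $u$, the distribution function of $X_j(u)$ is uniformly within $\eta$ of some distribution function that is symmetric and unimodal about zero. Then
\[
P\bigl(R(X)>cD(X)\bigr)\leq q\Bigl(\frac1{2c}+2\eta\Bigr)^{q-1}.
\]
For $\eta=0$, the ratio of the worst-case probability to this bound tends to one as $c\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) uses the distance that is controlled by high-dimensional central limit theorems \citep{cck}. Part (ii) turns univariate Berry--Esseen bounds into a simultaneous band. It needs no tightness, no rate of convergence, and no information about dependence across $u$.

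\section{Confidence bands for quantile processes}\label{s:quant}

From here on, $\U$ is a compact subset of $(0,1)$, the number of clusters is fixed, and the sample size $n$ tends to infinity. A \emph{band} $C$ assigns an interval $C(u)$ to each $u$. I write $\delta\in C$ if $\delta(u)\in C(u)$ for all $u\in\U$. A process is \emph{regular} if it is mean-zero Gaussian with continuous sample paths and positive variance at every $u$.

For $x\in\ell^\infty(\U)^q$, define the \emph{range band}
\begin{equation}\label{eq:band}
C_\alpha(x)(u)=\Bigl[\max_jx_j(u)-c_q(\alpha)D(x),\ \min_jx_j(u)+c_q(\alpha)D(x)\Bigr].
\end{equation}
It consists of the functions that are within $c_q(\alpha)D(x)$ of every $x_j$. It is never empty and does not depend on the order of the $x_j$.

\subsection{Parameters identified within clusters}

Suppose each cluster $j$ provides its own estimate $\hat\delta_j$ of a function $\delta$ and collect these in $\hat\delta=(\hat\delta_1,\dots,\hat\delta_q)$. The leading case is a coefficient function in a quantile regression that is run separately in every cluster. The following condition is implied by Assumption~3.3 of \citet{hagemann}.

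\begin{assumption}\label{as:within}
$q\geq2$ and $(\sqrt n(\hat\delta_j-\delta))_{j\leq q}\leadsto X$ in $\ell^\infty(\U)^q$, where the components of $X$ are independent and regular.
\end{assumption}

\begin{theorem}[Coverage]\label{th:within}
Under Assumption~\ref{as:within}, for every $\alpha\in(0,1)$,
\[
\limsup_{n\to\infty}P\bigl(\delta\notin C_\alpha(\hat\delta)\bigr)\leq\alpha.
\]
If $\alpha\leq2^{1-q}$, the probability converges to $\alpha$ for some limit $X$ allowed by the assumption.
\end{theorem}

\begin{remarks}
(i)~Any hypothesis about $\delta$ can be tested by checking whether the band contains a function that satisfies it. Examples are no effect, a constant effect, a monotone effect, and stochastic dominance. All of these tests, and all statements about individual quantiles, are valid simultaneously.

(ii)~To let the width vary across quantiles, divide the estimates by a positive continuous function of $u$, compute the band, and multiply back. By Slutsky's lemma, this function can be replaced by a uniformly consistent estimate.\sqed
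\end{remarks}

\subsection{Parameters identified across clusters}

Now let there be $q_1$ treated and $q_0$ control clusters, and suppose treated cluster $j$ and control cluster $k$ together provide an estimate $\hat\delta_{j,k}$. This covers nonlinear comparisons such as the difference-in-differences estimator of \citet{cl}. Let $q=\min\{q_1,q_0\}$. A matching $h$ is a set of $q$ treated-control pairs in which no cluster appears twice, and $\hat\delta_{[h]}$ is the vector of the corresponding estimates. The next condition is the one on which the between-cluster CRK test rests, apart from its non-degeneracy requirement, which I weaken.

\begin{assumption}\label{as:pairs}
$q\geq2$ and the processes $\sqrt n(\hat\delta_{j,k}-\delta)$ converge jointly to regular processes $X_{j,k}$. The limits that belong to any one matching are independent.
\end{assumption}

Let $C^{\mathrm{pair}}_\alpha(u)$ be the smallest interval that contains $C_\alpha(\hat\delta_{[h]})(u)$ for every matching $h$. This band treats all matchings alike.

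Often more structure is available. Suppose the clusters fall into $m$ groups, cluster $j$ in group $k$ provides an estimate $\hat\theta^k_j$ of a function $\theta_k$, and $\delta=\sum_kw_k\theta_k$ for known nonzero weights. In a cluster-randomized experiment, the $\theta_k$ are the quantile functions of the potential outcomes and $\delta$ is their difference. Factorial designs and triple differences have $m>2$.

\begin{assumption}\label{as:contrast}
Group $k$ has $q_k\geq2$ clusters and the processes $\sqrt n(\hat\theta^k_j-\theta_k)$ converge jointly to independent regular processes $X^k_j$.
\end{assumption}

In this case each group can use its own critical value. With $\hat\theta^k=(\hat\theta^k_1,\dots,\hat\theta^k_{q_k})$, define the sum of intervals
\begin{equation}\label{eq:sum}
C^{\mathrm{sum}}_\alpha(u)=\sum_{k=1}^mw_k\,C_\alpha(\hat\theta^k)(u).
\end{equation}

\begin{theorem}[Coverage across clusters]\label{th:across}
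\leavevmode
\begin{enumerate}[\upshape(i)]
\item Under Assumption~\ref{as:pairs}, $\limsup_nP(\delta\notin C^{\mathrm{pair}}_\alpha)\leq\alpha$ for every $\alpha\in(0,1)$.
\item Under Assumption~\ref{as:contrast}, $\limsup_nP(\delta\notin C^{\mathrm{sum}}_\alpha)\leq\alpha$ for $10^{-4}\leq\alpha\leq1/5$.
\end{enumerate}
In both cases, if the smallest group has $q$ clusters and $\alpha\leq2^{1-q}$, then the supremum of the left-hand side over all limits allowed by the assumption equals $\alpha$.
\end{theorem}

The three bands shrink at the parametric rate. The tests that reject $H_0\colon\delta=\delta_0$ when $\delta_0$ leaves the band are therefore consistent and detect large root-$n$ alternatives.

\begin{theorem}[Width and power]\label{th:power}
Let $C$ be one of the three bands and suppose the corresponding assumption holds, where $\delta$ may depend on $n$. Then $C(u)\subset[\delta(u)-B_n/\sqrt n,\ \delta(u)+B_n/\sqrt n]$ for all $u$, where $B_n\leadsto B$ and $B$ equals, respectively,
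\[
(1+2c_q(\alpha))R(X),\quad(1+2c_q(\alpha))\max_{j,k}\|X_{j,k}\|,\quad\sum_k|w_k|(1+2c_{q_k}(\alpha))R(X^k).
\]
If $\sqrt n\|\delta-\delta_0\|\to b\in(0,\infty]$, then $\liminf_nP(\delta_0\notin C)\geq P(B<b)$.
\end{theorem}

Two clusters per group cannot be improved upon. This is a special case of a dichotomy for general cluster-level designs, which I state in the limit experiment. Suppose one observes
\[
Y_j(u)=z_j'\beta(u)+X_j(u),\qquad1\leq j\leq q,
\]
where the $z_j\in\mathbb R^p$ are known, $\beta$ is an unknown continuous function, and the $X_j$ are independent and regular with unknown kernels. The target is $\delta=a'\beta$ for a known $a\neq0$.

\begin{proposition}[General designs]\label{pr:design}
Let $\alpha\in(0,1)$.
\begin{enumerate}[\upshape(i)]
\item Suppose $a$ is in the span of $\{z_k:k\neq j\}$ for every $j$. Let $\tilde\delta$ and $\tilde\delta_{-j}$ be fixed linear combinations of the $Y_k$ that are unbiased for $\delta$, where $\tilde\delta_{-j}$ does not use $Y_j$. Then
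\[
P\Biggl(\|\tilde\delta-\delta\|\leq c_2(\alpha/q)\sum_{j=1}^q\|\tilde\delta-\tilde\delta_{-j}\|\Biggr)\geq1-\alpha.
\]
\item Otherwise there is an $e\in\mathbb R^p$ with $a'e=1$ and the following property. Take any test of $\delta=\delta_0$ that has level $\alpha$ for all kernels, any $\beta$ with $a'\beta=\delta_0$, and any kernels. The power of the test against $\beta+\xi e$, averaged over $\xi\sim N(0,\tau^2)$, is at most $\alpha$ for every $\tau>0$.
\end{enumerate}
\end{proposition}

I do not claim that the constant in part (i) is sharp. Part (ii) applies whenever a group consists of a single cluster. In that case no valid test has power tending to one as $|\xi|\to\infty$.

\subsection{Implementation}

The bands require neither resampling nor covariance estimation.

\begin{algorithm}[Range band]\label{al:band}
\leavevmode
\begin{enumerate}
\item Estimate the function of interest separately in each cluster.
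\item Within each group, compute the upper and lower envelope of the estimates. The largest gap between the two envelopes is $D$.
\item Find $c_q(\alpha)$ from \eqref{eq:crit} or Table~\ref{t:crit}, where $q$ is the size of the group. Subtract $c_q(\alpha)D$ from the upper envelope to get the lower limit. Add it to the lower envelope to get the upper limit.
\item If there are several groups, combine their bands as in \eqref{eq:sum}.
\end{enumerate}
If only pairwise estimates are available, apply steps (2) and (3) to each matching and report the outermost limits.
\end{algorithm}

The range band is meant for small groups. Its width does not shrink as more clusters are added to a group that is already large. Clusters in such a group can be averaged in prespecified blocks, which preserves Assumptions~\ref{as:within} and \ref{as:contrast}. If all groups are large enough for sign changes, the CRK test remains a natural choice.

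\section{Numerical results}\label{s:num}

For two clusters, \eqref{eq:pi} reduces to $\pi_2(c)=(2/\pi)\arctan(1/(2c-1))$, so that
\[
c_2(\alpha)=\frac{1+\cot(\pi\alpha/2)}2.
\]
If $\U$ is a single point, the range band is then exactly Student's interval with one degree of freedom. The remaining critical values in Table~\ref{t:crit} come from numerical evaluation of \eqref{eq:pi}. None of the proofs depends on them.

\begin{table}[ht]
\caption{Critical values, rounded up, and expected length at $\alpha=.05$ relative to Student's interval for iid scalar normal data}\label{t:crit}
\centering
\begin{tabular}{lccccc}
\hline
clusters $q$ & 2 & 3 & 4 & 5 & $\geq6$\\
\hline
$c_q(.10)$ & 3.66 & 1.40 & 1.06 & 1 & 1\\
$c_q(.05)$ & 6.86 & 1.82 & 1.24 & 1.04 & 1\\
relative length & 1.00 & 1.01 & 1.04 & 1.07 & \\
\hline
\end{tabular}
\end{table}

The last row shows what the method costs in its least favorable case. With five or fewer clusters, it is at most about 7\% longer than an interval designed for a scalar parameter. For processes that vary substantially across $u$, coverage can be well above the nominal level.

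\begin{example}[Quantile treatment effects with seven clusters]
Suppose three clusters are treated and four are not. The combined $p$-value of the CRK test cannot fall below $1/4$, whatever the size of the effect. Let $\hat\theta^1_j$ and $\hat\theta^0_j$ be the empirical quantile functions of the treated and control clusters and put $\Delta=1.82\,D(\hat\theta^1)+1.24\,D(\hat\theta^0)$. Under Assumption~\ref{as:contrast}, the intervals
\[
\Bigl[\max_j\hat\theta^1_j(u)-\min_j\hat\theta^0_j(u)-\Delta,\ \min_j\hat\theta^1_j(u)-\max_j\hat\theta^0_j(u)+\Delta\Bigr]
\]
cover the quantile treatment effect at all $u\in\U$ at once with asymptotic probability at least 95\%.\sqed
\end{example}

\section{Conclusion}

Uniform inference on a quantile process requires no more clusters than inference at a single quantile. For the ratio of the largest error to the diameter of the estimates, the least favorable Gaussian model is scalar and homogeneous. This gives explicit bands with sharp worst-case coverage from two clusters per group, without a choice of matching and without a correction of the level. Because the inequalities hold in every norm, they apply equally to distribution functions, event-study paths, and other functional parameters.

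\appendix

\section{Proofs}

Fix $q\geq2$ and $c\geq1$. Put $\nu=q-1$ and $\lambda=1-1/c\in[0,1)$. Let $G=2\Phi-1$ on $[0,\infty)$ and define $H\colon[0,1)\to[0,1/2]$ by
\[
H(G(a))=\Phi(a)-\Phi(\lambda a),\qquad a\geq0.
\]
Then $H(0)=0$, $H>0$ on $(0,1)$, and
\[
H'(G(a))=\tfrac12\bigl(1-\lambda e^{(1-\lambda^2)a^2/2}\bigr)
\]
is nonincreasing in $a$. Hence $H$ is concave and $\kappa(v)=H(v)/v$ is nonincreasing. A change of variables in \eqref{eq:pi} gives
\begin{equation}\label{eq:piH}
\pi_q(c)=q\int_0^1H(v)^\nu\,dv.
\end{equation}
I use the following form of the inequality of \citet{anderson}. If $\xi$ is a mean-zero Gaussian vector, $K$ is closed, convex, and symmetric about zero, and $b$ is a fixed vector, then $y\mapsto P(\xi+yb\in K)$ is even and nonincreasing in $|y|$.

\begin{lemma}\label{l:trunc}
Let $\U$ be finite and let $\xi$ be a mean-zero Gaussian vector indexed by $\U$ with positive variances. Fix $u\in\U$ and $r>0$, and put $S(y)=P(\xi(u)>yr\mid\|\xi\|\leq r)$. Then $S$ is continuous, $S(-y)=1-S(y)$, $S(1)=0$, $S$ is convex on $[0,\infty)$, and
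\[
S(\lambda)\leq\kappa\bigl(P(\|\xi\|\leq r)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma^2$ be the variance of $\xi(u)$. Write $\xi=\xi(u)b+\xi'$, where $b$ is nonrandom and $\xi'$ is mean-zero Gaussian and independent of $\xi(u)$. Given $\|\xi\|\leq r$, the density of $\xi(u)$ is proportional to $\phi(y/\sigma)\omega(y)$, where $\omega(y)=P(\|yb+\xi'\|\leq r)$. By Anderson's inequality, $\omega$ is even and nonincreasing in $|y|$. It vanishes for $|y|>r$ because $b(u)=1$ and $\xi'(u)=0$. The conditional density inherits these properties, which gives the first four claims.

Weighting a distribution on $[0,r]$ by a nonincreasing function cannot increase the probability of $(\lambda r,r]$. Therefore
\[
S(\lambda)\leq\frac{\int_{\lambda r}^r\phi(y/\sigma)\,dy}{2\int_0^r\phi(y/\sigma)\,dy}=\kappa\bigl(G(r/\sigma)\bigr).
\]
Finally, $G(r/\sigma)=P(|\xi(u)|\leq r)\geq P(\|\xi\|\leq r)$ and $\kappa$ is nonincreasing.
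\end{proof}

The next construction is used in all proofs for Section~\ref{s:gauss}. Let $\U$ be finite and let $X_1,\dots,X_q$ be independent mean-zero Gaussian with all variances at least $\sigma_0^2>0$. Write $R=R(X)$, $D=D(X)$, and $F_j(r)=P(\|X_j\|\leq r)$. Each $F_j$ is Lipschitz because $F_j(r')-F_j(r)\leq\sum_uP(r<|X_j(u)|\leq r')$. Moreover, $F_j(0)=0$ and $0<F_j(r)<1$ for $r>0$. In particular, the norms are almost surely positive and distinct.

Let $u_i$ be the first maximizer of $|X_i(u)|$ in a fixed ordering of $\U$ and let $s_i$ be the sign of $X_i(u_i)$. Let $I$ be the index of the largest norm and define
\[
V=\min_{j\neq I}s_IX_j(u_I)-\lambda R,\qquad Q=\prod_{j\neq I}\kappa\bigl(F_j(R)\bigr).
\]
Because $s_IX_I(u_I)=R$, we have $D\geq R-\min_{j\neq I}s_IX_j(u_I)=R/c-V$, that is,
\begin{equation}\label{eq:dom}
R-cD\leq cV.
\end{equation}
Given $I=i$ and $X_i=x$, the $X_j$ with $j\neq i$ are independent and distributed as $X_j$ conditional on $\|X_j\|\leq\|x\|$. These conditional laws are symmetric, so the sign $s_I$ does not matter. It follows that
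\begin{equation}\label{eq:cond}
P(V>t\mid I,X_I)=\prod_{j\neq I}S_j(\lambda+t/R),\quad t\in\mathbb R,\qquad\prod_{j\neq I}S_j(\lambda)\leq Q,
\end{equation}
where $S_j$ is the function of Lemma~\ref{l:trunc} for the law of $X_j$, the index $u_I$, and the radius $R$.

\begin{lemma}\label{l:path}
For every $r_0\geq0$, $\ev[Q\,1\{R>r_0\}]\leq\pi_q(c)P(R>r_0)$.
\end{lemma}

\begin{proof}
For nondecreasing Lipschitz functions $v_1,\dots,v_q\colon(0,\infty)\to(0,1)$, put
\[
J_v(r)=\sum_{i=1}^qv_i'(r)\prod_{j\neq i}H(v_j(r)).
\]
I first show that
\begin{equation}\label{eq:path}
\int_0^\infty J_v(r)\,dr\leq\pi_q(c).
\end{equation}
The function $N(v)=\int_{1/2}^vdt/H(t)$ is an increasing diffeomorphism from $(0,1)$ onto an open interval. The derivative of $y\mapsto\log H(N^{-1}(y))$ is $H'(N^{-1}(y))$, which is nonincreasing, so this function is concave. Define $\bar v(r)$ by $N(\bar v)=q^{-1}\sum_jN(v_j)$. It is nondecreasing and locally Lipschitz with values in $(0,1)$. Jensen's inequality gives $\prod_jH(v_j)\leq H(\bar v)^q$. Almost everywhere, therefore,
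\[
J_v=\Biggl(\prod_{j=1}^qH(v_j)\Biggr)\sum_{i=1}^q\frac{v_i'}{H(v_i)}=\Biggl(\prod_{j=1}^qH(v_j)\Biggr)\frac{q\bar v'}{H(\bar v)}\leq qH(\bar v)^\nu\bar v'.
\]
Integrate and use \eqref{eq:piH} to obtain \eqref{eq:path}.

Since $P(I=i,\,R\in dr)=F_i'(r)\prod_{j\neq i}F_j(r)\,dr$, the left-hand side of the lemma equals $\int_{r_0}^\infty J_F(r)\,dr$. For $r_0=0$, the claim is \eqref{eq:path}. For $r_0>0$, put $b_j=F_j(r_0)$. Let $v_j(r)=b_jr/r_0$ for $r<r_0$ and $v_j(r)=F_j(r)$ otherwise. Concavity and $H(0)=0$ give $H(tb_j)\geq b_jH(t)$, so
\[
\int_0^{r_0}J_v(r)\,dr=\int_0^1\sum_{i=1}^qb_i\prod_{j\neq i}H(tb_j)\,dt\geq\pi_q(c)\prod_{j=1}^qb_j=\pi_q(c)P(R\leq r_0).
\]
Subtract this from \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
First let $\U$ be finite and all variances at least $\sigma_0^2>0$. By \eqref{eq:cond} and Lemma~\ref{l:path},
\[
P(V>0)\leq\ev Q\leq\pi_q(c).
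\]
The variable $V$ always equals one of the $q(q-1)$ variables $s_iX_j(u_i)-\lambda\|X_i\|$ with $i\neq j$. Given $X_i$, each of these is normal with variance at least $\sigma_0^2$. Hence, for every interval $A$ of length $\gamma$,
\begin{equation}\label{eq:anti}
P(cV\in A)\leq q^2\gamma/\sigma_0.
\end{equation}
Together with \eqref{eq:dom}, this gives
\begin{equation}\label{eq:slack}
P(R-cD>-\gamma)\leq\pi_q(c)+q^2\gamma/\sigma_0,\qquad\gamma>0.
\end{equation}

For countable $\U$, take finite sets that increase to $\U$. The corresponding radii and diameters converge to $R$ and $D$ on every sample path. The inequality that defines the event in \eqref{eq:slack} is strict, so Fatou's lemma extends \eqref{eq:slack} to $\U$. Let $\gamma\downarrow0$ to get $P(R\geq cD)\leq\pi_q(c)$.

For general variances, apply this result to $X_j+\tau Z_j$, where the $Z_j$ are independent standard normal variables that are also independent of $X$. Let $\tau\downarrow0$ and use Fatou's lemma again to get $P(R>cD)\leq\pi_q(c)$. The equality case is \eqref{eq:pi}.
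\end{proof}

For $0<\alpha\leq1/2$, call a random variable $W$ \emph{$\alpha$-skewed} if
\[
(1-\alpha)P(W>t)\leq\alpha P(W<-t)\qquad\text{for all }t\geq0.
\]
Taking $t=0$ shows that $P(W>0)\leq\alpha$. The property is preserved under positive scaling, under mixing, and under passage to a stochastically smaller variable.

\begin{lemma}\label{l:sum}
A sum of independent $\alpha$-skewed variables is $\alpha$-skewed.
\end{lemma}

\begin{proof}
Let $W$ be $\alpha$-skewed. Choose $M\geq0$ with $P(M>t)=P(W>t)/\alpha$ for $t\geq0$, and an independent sign $\epsilon$ with $P(\epsilon=1)=\alpha$. For $t\geq0$, we have $P(\epsilon M>t)=P(W>t)$ and $P(\epsilon M<-t)\leq P(W<-t)$. Thus $W$ is stochastically smaller than $\epsilon M$.

By conditioning on the magnitudes and by induction, it now suffices to treat $\epsilon_1a+\epsilon_2b$ for constants $a\geq b\geq0$ and independent copies $\epsilon_1,\epsilon_2$ of $\epsilon$. Its right and left tails at $t$ are $\alpha$ and $1-\alpha$ if $0\leq t<a-b$. They are $\alpha^2$ and $(1-\alpha)^2$ if $a-b\leq t<a+b$, and both are zero if $t\geq a+b$. The required inequality holds in each case because $\alpha\leq1/2$.
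\end{proof}

\begin{lemma}\label{l:numeric}
If $10^{-4}\leq\alpha\leq1/5$ and $c=c_q(\alpha)$, then
\[
(1-\alpha)(1-2\lambda)_+^\nu\leq\alpha(2^\nu-1).
\]
\end{lemma}

\begin{proof}
If $\alpha\geq2^{-\nu}$ or $\lambda\geq1/2$, the claim is immediate. Suppose neither holds. Then $\pi_q(c)=\alpha$ and $2^\nu<10^4$, so $\nu\leq13$. The case $\nu=1$ cannot occur because $\pi_2(2)=(2/\pi)\arctan(1/3)>1/5$ forces $\lambda>1/2$.

Let $T$ be the largest of $q$ independent absolute standard normal variables and let $\mu_\nu$ be the mean of the largest of $\nu$ such variables. By \eqref{eq:piH}, Jensen's inequality, and $G(y)\leq y\sqrt{2/\pi}$,
\[
A:=2^\nu\alpha=\ev\biggl(1-\frac{G(\lambda T)}{G(T)}\biggr)^\nu\geq(1-b\lambda)_+^\nu,\qquad b:=\sqrt{\frac2\pi}\,\ev\frac T{G(T)}=\sqrt{\frac2\pi}\,\frac{\nu+1}\nu\,\mu_\nu.
\]
As in \citet{hd}, the Cauchy--Schwarz inequality gives
\[
\mu_\nu-\mu_1=\int_0^1\bigl(G^{-1}(v)-\mu_1\bigr)(\nu v^{\nu-1}-1)\,dv\leq\sqrt{1-\frac2\pi}\,\frac{\nu-1}{\sqrt{2\nu-1}},
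\]
where $\mu_1=\sqrt{2/\pi}$. With $b'=b/(2^\nu-1)$, it follows that
\[
b+b'\leq\frac{2^\nu}{2^\nu-1}\cdot\frac{\nu+1}\nu\biggl(0.637+0.481\frac{\nu-1}{\sqrt{2\nu-1}}\biggr).
\]
For $\nu=2,\dots,13$, the right-hand side is at most $1.83$, $1.63$, $1.58$, $1.59$, $1.62$, $1.66$, $1.71$, $1.75$, $1.80$, $1.85$, $1.89$, and $1.93$. Hence $b+b'<2$ and $b\lambda<1$. Bernoulli's inequality gives $1-A\leq\nu b\lambda$, and therefore
\[
\Bigl(1+\frac{1-A}{2^\nu-1}\Bigr)(1-2\lambda)^\nu\leq\bigl((1+b'\lambda)(1-2\lambda)\bigr)^\nu\leq(1-b\lambda)^\nu\leq A.
\]
Multiply by $(2^\nu-1)/2^\nu$ to obtain the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Let $\U$ be finite and all variances at least $\sigma_0^2>0$. Consider a single group of size $q$ with $c=c_q(\alpha)$. I show that its $V$ is $\alpha$-skewed. Fix $t\geq0$. By \eqref{eq:cond} and continuity of the $S_j$,
\[
(1-\alpha)P(V>t)-\alpha P(V<-t)=\ev L(t/R),
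\]
where
\[
L(s)=(1-\alpha)\prod_{j\neq I}S_j(\lambda+s)+\alpha\prod_{j\neq I}S_j(\lambda-s)-\alpha.
\]

Suppose $s\geq\lambda$ and put $p_j=S_j(s-\lambda)\leq1/2$. Then $S_j(s+\lambda)\leq(1-2\lambda)_+p_j$. This is trivial if $s+\lambda\geq1$. Otherwise, convexity and $S_j(1)=0$ give
\[
S_j(s+\lambda)\leq\frac{1-s-\lambda}{1-s+\lambda}\,p_j\leq(1-2\lambda)p_j.
\]
Next, $S_j(\lambda-s)=1-p_j$. Expanding $1=\prod_j(p_j+(1-p_j))$ and using $1-p_j\geq p_j$ shows that $1-\prod_j(1-p_j)\geq(2^\nu-1)\prod_jp_j$. By Lemma~\ref{l:numeric},
\[
L(s)\leq\bigl((1-\alpha)(1-2\lambda)_+^\nu-\alpha(2^\nu-1)\bigr)\prod_{j\neq I}p_j\leq0,\qquad s\geq\lambda.
\]
This settles the case $\lambda=0$.

Let $\lambda>0$. A product of nonnegative, nonincreasing, convex functions is convex, so $\prod_jS_j$ is convex on $[0,\infty)$ and $L$ is convex on $[0,\lambda]$. We have $L(\lambda)\leq0$ by the last display and $L(0)\leq Q-\alpha$ by \eqref{eq:cond}. Consequently, $L(s)\leq(Q-\alpha)(1-s/\lambda)_+$ for all $s\geq0$. Lemma~\ref{l:path} and $\pi_q(c)\leq\alpha$ now give
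\[
\ev L(t/R)\leq\int_0^1\ev\biggl[(Q-\alpha)\,1\Bigl\{R>\frac t{\lambda(1-z)}\Bigr\}\biggr]dz\leq0.
\]
Thus $V$ is $\alpha$-skewed.

Write $c_k=c_{q_k}(\alpha)$ and let $V_k$ be the variable $V$ of group $k$. The $V_k$ are independent, so Lemma~\ref{l:sum} gives $P(\sum_kc_kV_k>0)\leq\alpha$. Apply \eqref{eq:anti} to the first group conditional on the others and use \eqref{eq:dom} to get
\[
P\Biggl(\sum_{k=1}^m\bigl(R(X^k)-c_kD(X^k)\bigr)>-\gamma\Biggr)\leq\alpha+q_1^2\gamma/\sigma_0.
\]
The limiting arguments that follow \eqref{eq:slack} apply without change and yield both bounds. For equality, let a group with $\alpha\leq2^{1-q_k}$ consist of iid scalar normal variables and let all other groups be zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Let $\U$ be finite and define $u_i$ and $s_i$ as before, with $s_i=1$ if $X_i=0$. If $R>cD$ and $\|X_i\|=R$, then $s_iX_j(u_i)\geq R-D>\lambda R$ for every $j$. Therefore
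\begin{equation}\label{eq:union}
P(R>cD)\leq\sum_{i=1}^q\ev\prod_{j\neq i}P\bigl(\|X_j\|\leq\|X_i\|,\ s_iX_j(u_i)>\lambda\|X_i\|\bigm|X_i\bigr).
\end{equation}

(i) Let $F_j$ be the distribution function of $\|\tilde X_j\|$. Given $X_i$, each event in \eqref{eq:union} restricts $X_j$ to a product of intervals. By Lemma~\ref{l:trunc}, its probability is at most $\min\{1,H(F_j(\|X_i\|))+\eta\}$. The $i$th product is thus at most $\psi_i(\|X_i\|)+\nu\eta$, where $\psi_i=\prod_{j\neq i}H\circ F_j$. Each $H\circ F_j$ is unimodal with values in $[0,1/2]$ and so has total variation at most one. The total variation of $\psi_i$ is then at most $\nu2^{1-\nu}\leq1$. The distribution functions of $\|X_i\|$ and $\|\tilde X_i\|$ differ by at most $\eta$, so integration by parts gives $\ev\psi_i(\|X_i\|)\leq\ev\psi_i(\|\tilde X_i\|)+\eta$. Finally, $\sum_i\ev\psi_i(\|\tilde X_i\|)=\int_0^\infty J_F(r)\,dr\leq\pi_q(c)$ by \eqref{eq:path}. The error terms add up to $q^2\eta$.

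(ii) A symmetric unimodal law assigns probability at most $(1-\lambda)/2=1/(2c)$ to $(\lambda r,r]$ and to its reflection. Each factor in \eqref{eq:union} is therefore at most $1/(2c)+2\eta$. Fatou's lemma extends the bound to countable $\U$.

For sharpness, let $\U=\{0,\dots,l-1\}$ with $l\geq3$ and let $\xi_1,\dots,\xi_q$ be iid uniform on $[0,1)$. Put $X_j(u)=2\operatorname{frac}(\xi_j+u/l)-1$, where $\operatorname{frac}$ is the fractional part. Every $X_j(u)$ is uniform on $[-1,1)$ and $R\geq1-2/l$. If all $\xi_j$ lie in the same cell $[k/l,(k+1)/l)$, then $D$ is twice their range. Let $d=(1-2/l)/(2c)$. The event $R>cD$ occurs if some $\xi_i$ is at least $d$ below the right end of its cell and all other $\xi_j$ are in $(\xi_i,\xi_i+d)$. For $ld\leq1$, this has probability $q(1-ld)d^{q-1}$. Take $l=\lceil\sqrt c\,\rceil$ and let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:within} and \ref{th:across}]
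The variance of a regular process is continuous and positive on the compact set $\U$, so it is bounded away from zero. Theorems~\ref{th:main} and \ref{th:groups} therefore apply to the limit processes with weak inequalities.

For a band $C(u)=[\underline C(u),\overline C(u)]$, put
\[
W_n=\sqrt n\,\sup_{u\in\U}\max\{\underline C(u)-\delta(u),\ \delta(u)-\overline C(u)\}.
\]
Then $\delta\notin C$ if and only if $W_n>0$. The diameter is invariant to a common shift, and $R$ and $D$ are Lipschitz and positively homogeneous. For each of the three bands, $W_n$ is consequently a fixed continuous function of the scaled estimation errors, and $W_n\leadsto W$, where $W$ is the same function of the limit processes. The portmanteau lemma gives
\[
P(W>0)\leq\liminf_nP(\delta\notin C)\leq\limsup_nP(\delta\notin C)\leq P(W\geq0).
\]

For the range band, $W=R(X)-c_q(\alpha)D(X)$ and Theorem~\ref{th:main} gives $P(W\geq0)\leq\alpha$. If $X_j\equiv Z_j$ and $\alpha\leq2^{1-q}$, then $P(W>0)=\alpha$.

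The band $C^{\mathrm{pair}}_\alpha$ contains the range band of any fixed matching, which gives the upper bound. For sharpness, suppose $q_1\leq q_0$ without loss of generality and take $X_{j,k}\equiv Z_j$. All matchings then lead to the same limit and $P(W>0)=\alpha$.

For $C^{\mathrm{sum}}_\alpha$, adding endpoints shows that
\[
W\leq\sum_k|w_k|\bigl(R(X^k)-c_{q_k}(\alpha)D(X^k)\bigr).
\]
Theorem~\ref{th:groups} for the processes $w_kX^k_j$ gives $P(W\geq0)\leq\alpha$. For sharpness, let the smallest group consist of iid standard normal constants and multiply the processes of all other groups by $\tau$. Fatou's lemma gives $\liminf_{\tau\downarrow0}P(W>0)\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}]
Let $r=\max_j\|x_j-\theta\|$ for a function $\theta$. Then $D(x)\leq2r$, and every point of $C_\alpha(x)(u)$ is within $c_q(\alpha)D(x)$ of $x_1(u)$. It is therefore within $(1+2c_q(\alpha))r$ of $\theta(u)$. Apply this to the single group, to each matching, or to each group in the contrast, and use the continuous mapping theorem to obtain the first claim. If $B_n<\sqrt n\|\delta-\delta_0\|$, then $\delta_0\notin C$. For every finite $b'<b$, the portmanteau lemma thus gives $\liminf_nP(\delta_0\notin C)\geq P(B<b')$. Let $b'\uparrow b$.
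\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:design}]
(i) Write $\tilde\delta=\sum_kw_kY_k$ and $\tilde\delta_{-j}=\sum_{k\neq j}w_{jk}Y_k$. Unbiasedness gives $\tilde\delta-\delta=\sum_jw_jX_j$ and
\[
\tilde\delta-\tilde\delta_{-j}=w_jX_j-\sum_{k\neq j}(w_{jk}-w_k)X_k.
\]
The right-hand side is a difference of two independent mean-zero Gaussian processes. By Theorem~\ref{th:main} for two processes, $\|w_jX_j\|\leq c_2(\alpha/q)\|\tilde\delta-\tilde\delta_{-j}\|$ except on an event of probability at most $\alpha/q$. The union bound and the triangle inequality finish the argument.

(ii) Choose $j$ such that $a$ is not in the span of $\{z_k:k\neq j\}$. There is an $e$ that is orthogonal to this span and satisfies $a'e=1$. Replacing $\beta$ by $\beta+\xi e$ adds the constant $\xi z_j'e$ to $Y_j$ and leaves all other observations unchanged. If $\xi\sim N(0,\tau^2)$ is independent of $X$, the data have the same law as under the parameter $\beta$ with $X_j$ replaced by the regular process $X_j+\xi z_j'e$. That law satisfies the null hypothesis, so the test rejects with probability at most $\alpha$.
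\end{proof}

\end{document}
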